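# Morse gauges determine a group of quadratic divergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** A homeomorphism of Morse boundaries is known to be induced by a quasi-isometry exactly when it and its inverse are 2-stable and quasi-mobius. We prove that the quasi-mobius condition is redundant for every finitely generated group of at most quadratic divergence, and for mapping class groups, $\mathrm{Out}(F_n)$ and Artin groups with connected defining graph. For these groups even the topology of the boundary can be discarded. If the boundary is non-empty, then knowing which families of pairs of boundary points are uniformly Morse determines the group up to quasi-isometry. We also characterize the non-hyperbolic groups whose boundary maps are rigid in this way: they are the groups that cannot be cut into two non-stable pieces along a stable set.

## 1. Introduction

The topology of its boundary does not determine a hyperbolic group up to quasi-isometry. For instance, uniform lattices acting on real hyperbolic 4-space and on the complex hyperbolic plane all have boundary $S^3$. Paulin [Pa] showed that the missing information is the cross-ratio: the boundary maps of quasi-isometries are precisely the quasi-mobius homeomorphisms.

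Charney–Sultan [CS] and Cordes [Co] attached a quasi-isometry invariant boundary $\partial_*G$, the Morse boundary, to every finitely generated group. Here too the topology forgets a great deal. All right-angled Artin groups that are neither free nor direct products have homeomorphic Morse boundaries [CCS].

Charney and Murray [ChMu] extended Paulin's theorem to rank-one CAT(0) groups. They proved that a homeomorphism of Morse boundaries comes from a quasi-isometry if and only if it and its inverse are quasi-mobius and *2-stable*. The latter means that pairs of points joined by uniformly Morse geodesics are sent to pairs of the same kind. The theorem was extended to hierarchically hyperbolic groups by Mousley–Russell [MR] and to all finitely generated groups by Charney–Cordes–Murray [CCM]. Han–Liu [HL] give versions with Hölder, quasi-symmetric and quasi-conformal maps.

In all of these results, distances in the group are recovered from cross-ratios or metrics on the boundary, and 2-stability plays an auxiliary role. It is vacuous for hyperbolic groups, and it was conjectured in [ChMu] to follow from the quasi-mobius condition for CAT(0) groups. We show that for many of the standard non-hyperbolic groups it is the quasi-mobius condition that can be dropped.

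Call a bijection of Morse boundaries a *2-stable equivalence* if it and its inverse are 2-stable. No continuity is assumed. A quasi-isometry $h$ is *compatible* with such a bijection $f$ if, whenever rays from $x$ to $a$ are uniformly Morse, so are rays from $h(x)$ to $f(a)$. A set is *stable* if its points are joined by uniformly Morse geodesics. An *essential stable cut* is a partition of the group into two non-stable sets with stable frontier. Sections 2.2 and 3.1 contain the precise definitions.

**Main Theorem.** *Let $G$ be a finitely generated, non-hyperbolic group with $\partial_*G\neq\emptyset$.*

1. *Suppose $G$ has no essential stable cut, and let $H$ be any finitely generated group. Every 2-stable equivalence $f:\partial_*G\to\partial_*H$ is compatible with a quasi-isometry $h:G\to H$, unique up to bounded distance. If $f$ is continuous, then $f=\partial_*h$.*
2. *If $G$ has an essential stable cut, then some 2-stable equivalence $\partial_*G\to\partial_*G$ is compatible with no quasi-isometry.*
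3. *If $G$ has at most quadratic divergence, then it has no essential stable cut.*

Part (3) covers, for example, graph manifold groups [Ge] and right-angled Coxeter groups with CFS defining graph [DT, Le]. A second criterion, Proposition 3.6, shows directly that the following groups have no essential stable cut:

- mapping class groups of complexity at least 2;
- $\mathrm{Aut}(F_n)$ and $\mathrm{Out}(F_n)$ for $n\ge3$;
- Artin groups whose defining graph is connected and has an edge.

**Corollary.** *Let $G$ be one of these groups, or any group of at most quadratic divergence, and assume $\partial_*G\ne\emptyset$. Let $H$ be finitely generated.*

1. *$H$ is quasi-isometric to $G$ if and only if there is a 2-stable equivalence $\partial_*G\to\partial_*H$.*
2. *A homeomorphism $f:\partial_*G\to\partial_*H$ is induced by a quasi-isometry if and only if $f$ and $f^{-1}$ are 2-stable. In particular, every such homeomorphism is quasi-mobius.*

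Combined with the quasi-isometric rigidity theorem of [BKMM], this says that for a closed orientable surface $\Sigma$ of genus at least 3, the homeomorphisms of $\partial_*\mathrm{Mod}(\Sigma)$ that are 2-stable in both directions form exactly the extended mapping class group. Combined with [Hu], it says that two right-angled Artin groups with finite outer automorphism groups and connected, non-join defining graphs have 2-stably equivalent boundaries only if they are isomorphic.

It was asked in [ChMu] whether a version of Paulin's theorem holds for the metrizable topology of Cashen–Mackay [CaMa]. For the groups above our results give one, since continuity may be understood in either topology.

A 2-stable equivalence gives a map $G\to H$ that is defined only up to sliding along Morse geodesics of arbitrary length. The main point is to remove this ambiguity. We send $x$ to the center of the image of a triple $(xa,x,xb)$, where $a$ and $b$ lie in strongly non-Morse directions. If the centers for two adjacent points were far apart, a stable set would separate points that we know can be joined around it. Using centers of triples goes back to [Pa] and [ChMu]. Rafi–Schleimer [RS] earlier used cobounded pairs of laminations to construct quasi-isometries of mapping class groups, but they start from a quasi-isometry of the curve complex, which already controls cross-ratios.

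## 2. Preliminaries

All groups are finitely generated. We identify $G$ with the vertex set of a Cayley graph $X$, and write $|g|=d(1,g)$. A set of vertices is *connected* if it spans a connected subgraph.

### 2.1. Morse geodesics

A *gauge* is a function $N:[1,\infty)\times[0,\infty)\to[0,\infty)$. Gauges are ordered pointwise. A geodesic $\alpha$ is *$N$-Morse* if every $(\lambda,\epsilon)$-quasi-geodesic between two points of $\alpha$ is within Hausdorff distance $N(\lambda,\epsilon)$ of the subsegment between those points. This agrees with the usual definition up to a uniform change of gauge (see [Co, Lemma 2.1] and [CCM]), and it passes to subsegments.

Let $\partial_*G$ be the set of asymptoty classes of Morse rays, and put $\overline X=X\cup\partial_*G$. Any two distinct points of $\overline X$ are joined by a Morse geodesic. Write
$$x\sim_N y$$
if $x=y$ or some $N$-Morse geodesic joins $x$ to $y$. For a family of pairs, we say that $x\sim y$ *uniformly* if one gauge works for all of them.

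We use four standard facts. The first two are [CCM, Lemmas 2.1–2.3], the third is elementary, and the fourth is proved in [Co] and [CCM].

- **(M1)** For each $N$ there is $N^+\ge N$ such that if $x\sim_Ny\sim_Nz$ in $\overline X$, then every geodesic from $x$ to $z$ is $N^+$-Morse.
- **(M2)** Triangles with vertices in $\overline X$ and $N$-Morse sides are $\delta$-slim, with $\delta$ depending only on $N$.
- **(M3)** Geodesics of length at most $R$ are Morse, with gauge depending only on $R$.
- **(M4)** A quasi-isometry $h:G\to H$ induces a bijection $\partial_*h:\partial_*G\to\partial_*H$. The combined map on $G\cup\partial_*G$ sends uniformly related pairs to uniformly related pairs.

A subset of $\overline X$ is *$N$-stable* if any two of its points are related by $\sim_N$, and *stable* if it is $N$-stable for some $N$. The *star* of $x\in G$ is
$$S_N(x)=\{y\in G\mid y\sim_Nx\}.$$
Stars are connected and stable, and every stable subset of $G$ lies in some $S_N(1)$. Finite unions and bounded neighborhoods of stable sets are stable. By (M2) and the Morse lemma, $G$ itself is stable if and only if it is hyperbolic.

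**Lemma 2.1 (Overlaps).** *Let $\alpha=[x,y]$ be $N$-Morse, and let $\alpha'=[x',y']$ be any geodesic with $d(x,x'),\,d(y,y')\le R$. If $d(x,y)\ge 6R+2N(3,0)+1$, then the midpoint of each segment lies within $N(3,0)$ of the other segment.*

*Proof.* Let $u,v\in\alpha'$ be closest points to $x,y$. Then $d(u,v)\ge4R$. We claim that the path $\beta=[x,u]\cup[u,v]\cup[v,y]$, with $[u,v]\subset\alpha'$, is a $(3,0)$-quasi-geodesic. For $s\in[x,u]$ and $t\in[u,v]$ we have $d(s,u)\le d(s,t)$, hence $d(s,u)+d(u,t)\le3d(s,t)$. The other end is symmetric. For $s\in[x,u]$ and $t\in[v,y]$, the subpath has length at most $d(u,v)+2R\le3(d(u,v)-2R)\le 3d(s,t)$.

So $\alpha$ and $\beta$ are within Hausdorff distance $N(3,0)$. The midpoint of $\alpha$ is more than $N(3,0)$ from $[x,u]\cup[v,y]$, so it is within $N(3,0)$ of $[u,v]$. Since $d(x',u),\,d(y',v)\le2R$, the midpoint of $\alpha'$ lies on $[u,v]$. ∎

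For each $N$, use (M1) and (M3) to fix a gauge $N^\sharp\ge N^+$ with the following property:

> If two $N$-Morse geodesics come within $N(3,0)$ of each other, then their union, including endpoints, is $N^\sharp$-stable.

It is important below that $N^\sharp$ does not depend on the constant $R$ of Lemma 2.1.

**Lemma 2.2 (Pinching).** *Given $N$ and $R$, there is $K$ with the following property. Suppose $x,x'\in X$ satisfy $d(x,x')\le R$ and $x\not\sim_{N^\sharp}x'$. If $p,p'\in\overline X$ satisfy $p\sim_Nx$ and $p'\sim_Nx'$, then $p\ne p'$, and every geodesic from $p$ to $p'$ passes within $K$ of $x$.*

*Proof.* We have $p\neq p'$ because $N^\sharp\ge N^+$. Choose $N$-Morse geodesics $[x,p]$ and $[x',p']$. By (M1)–(M3), each side of the quadrilateral $p,x,x',p'$ lies in the $\delta$-neighborhood of the other three, for some $\delta\ge R$ depending only on $N$ and $R$. Put $r=6\delta+2N(3,0)+1$ and $K=r+\delta$.

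If $[x,p]$ has length at most $r$, we are done. Otherwise let $y\in[x,p]$ be at distance $r$ from $x$. It is more than $\delta$ from $[x,x']$. If it were within $\delta$ of $[x',p']$, then by Lemma 2.1 the geodesics $[x,p]$ and $[x',p']$ would come within $N(3,0)$ of each other, giving $x\sim_{N^\sharp}x'$. So $y$ is within $\delta$ of $[p,p']$. ∎

The next lemma is a form of the superlinear divergence of Morse geodesics (compare [DMS]).

**Lemma 2.3 (Detours).** *Let $\alpha$ be an $N$-Morse segment, let $m\in\alpha$, and let $r>2N(2C+1,2)$, where $C>0$. Any edge path $\beta$ joining the endpoints of $\alpha$ and avoiding the ball $B(m,r)$ has length greater than $Cr$.*

*Proof.* Suppose $\beta$ has length at most $Cr$, and set $\lambda=2C+1$. Whenever a non-trivial edge subpath has length at least $\lambda$ times the distance $\ell$ between its endpoints, replace it by a geodesic. Such a move shortens the path by at least $\max\{1,2C\ell\}$, and the new path lies within $\ell$ of the old one. So the process stops, and the final path lies within $r/2$ of $\beta$. It is a $(\lambda,2)$-quasi-geodesic avoiding $B(m,r/2)$, which contradicts the choice of $r$. ∎

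### 2.2. The Morse boundary

The endpoints of the $N$-Morse rays from $1$ form a *stratum* of $\partial_*G$, topologized by uniform convergence of rays on compact sets. The Morse boundary carries the direct limit topology of these strata [Co]. The Cashen–Mackay topology is coarser and is Hausdorff [CaMa]. For both topologies, the maps $\partial_*h$ are homeomorphisms.

If $\partial_*G$ is non-empty, then it has at least two points. Indeed, the translates $\alpha(n)^{-1}\alpha$ of a Morse ray subconverge to a Morse line.

**Definition 2.4.** A map $f:\partial_*G\to\partial_*H$ is *2-stable* if for each $N$ there is $N'$ such that $a\sim_Nb$ implies $f(a)\sim_{N'}f(b)$. A *2-stable equivalence* is a bijection $f$ such that $f$ and $f^{-1}$ are 2-stable.

For injective maps, (M1) shows that this is the notion of 2-stability used in [ChMu, CCM].

**Definition 2.5.** A map $h:G\to H$ is *compatible* with $f:\partial_*G\to\partial_*H$ if for each $N$ there is $N'$ such that
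$$x\sim_Na\ \Longrightarrow\ h(x)\sim_{N'}f(a)\qquad(x\in G,\ a\in\partial_*G).$$

By (M4), if $h$ is a quasi-isometry, then $\partial_*h$ is a 2-stable equivalence and $h$ is compatible with it.

## 3. Stable cuts

### 3.1. Cuts and Morse equivalences

For $U\subset G$, let $\operatorname{Fr}U$ be the set of endpoints of edges joining $U$ to $G\smallsetminus U$. We call $U$ and $G\smallsetminus U$ the two *sides*. Two observations will be used repeatedly. A connected set disjoint from $\operatorname{Fr}U$ lies in one side. If $S$ is connected and contains $\operatorname{Fr}U\neq\emptyset$, then the union of $S$ with either side is connected.

**Definition 3.1.** A set $U\subset G$ is a *stable cut* if $\operatorname{Fr}U$ is stable. It is *essential* if neither side is stable.

Thus having no essential stable cut is analogous to having at most one end, with stable sets in the role of finite sets.

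**Definition 3.2.** A *Morse equivalence* is a pair of maps $\varphi:G\to H$ and $\varphi':H\to G$, each sending uniformly related pairs to uniformly related pairs, such that $\varphi'\varphi(x)\sim x$ and $\varphi\varphi'(y)\sim y$ uniformly.

A quasi-isometry and a quasi-inverse form a Morse equivalence, but a Morse equivalence need not be Lipschitz. Note that for each $N$ there is $N'$ such that $\varphi(x)\sim_N\varphi(y)$ implies $x\sim_{N'}y$. In particular, $A\subset G$ is stable if and only if $\varphi(A)$ is.

**Lemma 3.3.** *Hyperbolicity and the existence of an essential stable cut are both invariant under Morse equivalence.*

*Proof.* If $H$ is stable, then so is $\varphi(G)$, and hence so is $G$. The converse is symmetric.

Let $V\subset H$ be an essential stable cut, and put $U=\varphi^{-1}(V)$. If an edge joins $x\in U$ to $y\notin U$, then a uniformly Morse geodesic joins $\varphi(x)$ to $\varphi(y)$, and it meets $\operatorname{Fr}V$. Hence $\varphi(\operatorname{Fr}U)$ is stable, and so is $\operatorname{Fr}U$.

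For $v\in V$, either $\varphi'(v)\in U$, or a uniformly Morse geodesic from $v$ to $\varphi\varphi'(v)$ meets $\operatorname{Fr}V$. So each point of $V$ is uniformly related to a point of $\varphi(U)\cup\operatorname{Fr}V$. If $U$ were stable, $V$ would therefore be stable. The same argument applies to the complements, so $U$ is essential. ∎

**Lemma 3.4.** *Suppose $G$ is not hyperbolic and has no essential stable cut. For each $N$ there is a connected set $C\subset G\smallsetminus S_N(1)$ whose complement in $G$ is stable.*

*Proof.* Any union of components of $G\smallsetminus S_N(1)$ is a stable cut. If some component is not stable, then its complement is stable and we are done. Suppose that all components are stable.

Choose a geodesic from $1$ to each $a\in G$. For an integer $k\ge1$, let $\mu_k(a)<\infty$ be the least value of a Morse gauge for this geodesic at $(k,k)$. By (M1), a set is stable if and only if each $\mu_k$ is bounded on it.

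The set $G\smallsetminus S_N(1)$ is not stable, so some $\mu_k$ is unbounded on it, while being bounded on each component. Choose distinct components $C_i$ and points $a_i\in C_i$ with $\mu_k(a_i)\to\infty$. Then $C_2\cup C_4\cup\cdots$ is an essential stable cut, a contradiction. ∎

### 3.2. Groups with no essential stable cut

We use the divergence of [DMS]. Fix $0<\kappa<1$ and $c\ge0$. Let $\operatorname{Div}(n)$ be the supremum, over points $a,b,o$ with $d(a,b)\le n$, of the length of a shortest path from $a$ to $b$ avoiding the ball of radius $\kappa\,d(o,\{a,b\})-c$ about $o$. The group has *at most quadratic divergence* if $\operatorname{Div}(n)=O(n^2)$ for some $\kappa$ and $c$.

**Proposition 3.5.** *If $G$ is infinite and $\liminf \operatorname{Div}(n)/n^2<\infty$, then $G$ is not hyperbolic and has no essential stable cut.*

*Proof.* Infinite hyperbolic groups have at least exponential divergence [BH, III.H.1.6]. Suppose $U$ is an essential stable cut with $\operatorname{Fr}U\subset S_N(1)$. Put $V=G\smallsetminus U$ and $S=S_{N^\sharp}(1)$. As in the classical theory of ends, we first find $g\in G$ with
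$$gU\subset U,\qquad gS\subset U,\qquad g^{-1}S\subset V,\qquad gS\cap S=\emptyset.\tag{$*$}$$

The elements $x$ with $xS\cap S\neq\emptyset$ form a stable set. So there are $x\in U$ and $y\in V$ such that $xS$ and $yS$ miss $S$, and then $xS\subset U$ and $yS\subset V$. The connected set $S$ misses $\operatorname{Fr}(xU)$, so it misses one of $xU,xV$. Call that side $W$. Since $W\cup xS$ is connected and misses $S$, we have $W\subset U$. Likewise one of $yU,yV$, say $W'$, misses $S$ and lies in $V$.

If $W=xU$, then $g=x$ satisfies $(*)$. If $W'=yV$, then $g=y^{-1}$ does. Otherwise $W=xV$ and $W'=yU$. In that case $g=xy$ satisfies $(*)$, because $gU\cup gS\subset xV=W$.

By $(*)$, the sets $g^jU$ decrease with $j$. Also $g^jS$ lies in $g^iU$ for $i<j$, and in $g^iV$ for $i>j$. It follows that the sets $g^jS$ are pairwise disjoint. A path from $g^l$ to $g^m$ meets $g^jS$ for every $l\le j\le m$, so $|g^n|\ge n$.

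Let $\beta$ be an edge path from $g^{-n}$ to $g^n$ avoiding $B(1,\kappa n-c)$. For $|j|<n$, let $p_j$ be its first vertex in $g^jU$. These vertices occur in order, and $p_j\sim_Ng^j$. The geodesics $[p_j,p_{j+1}]$ are therefore uniformly Morse. Since $g\notin S$, Lemma 2.2 gives a point $m_j\in[p_j,p_{j+1}]$ within a uniform distance of $g^j$.

If $n$ is large and $|j|\le\kappa n/(2|g|)$, then $\beta$ avoids $B(m_j,\kappa n/3)$. Fix any $C>0$. By Lemma 2.3, for large $n$ each of these subpaths of $\beta$, from $p_j$ to $p_{j+1}$, has length at least $C\kappa n/3$. Summing over $j$ gives
$$\operatorname{Div}(2n|g|)\ \ge\ \frac{C\kappa^2}{6|g|}\,n^2$$
for all large $n$. Since $C$ is arbitrary and $\operatorname{Div}$ is non-decreasing, $\operatorname{Div}(n)/n^2\to\infty$, a contradiction. ∎

The second criterion is modeled on the chains of abelian subgroups used to prove thickness in [BDM].

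**Proposition 3.6.** *Suppose a finite index subgroup of $G$ has a finite generating set $T$ with $|T|\ge2$. Join $s,t\in T$ by an edge when $\langle s,t\rangle\cong\mathbb Z^2$. If the resulting graph is connected, then $G$ is not hyperbolic and has no essential stable cut.*

*Proof.* By Lemma 3.3, we may assume that $X$ is the Cayley graph of $G$ with respect to $T$.

We first show that a coset of a subgroup $P\cong\mathbb Z^2$ meets each stable set in a finite set. If not, then for some $N$ there are arbitrarily long $v\in P$ with $1\sim_Nv$. Given $R$, choose such a $v$ with $|v|\ge 6R+2N(3,0)+1$. Let $\alpha=[1,v]$ be $N$-Morse, with midpoint $m$.

If $w\in P$ and $|w|\le R$, then the endpoints $w$ and $wv=vw$ of $w\alpha$ are within $R$ of those of $\alpha$. By Lemma 2.1, $w^{-1}m$ is within $N(3,0)$ of $\alpha$. Its distance from $1$ differs from $|v|/2$ by at most $R$. So the number of such $w$ is at most linear in $R$, whereas $P$ contains quadratically many. This proves the claim. In particular, $G$ is not stable.

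Now let $U$ be a cut with $N$-stable frontier. If $s,t\in T$ are adjacent, then $x\langle s,t\rangle$ is a square grid in $X$ meeting $\operatorname{Fr}U$ in a finite set. So all but finitely many of its vertices lie in one side. Hence, for each $x\in G$ and $s\in T$, all but finitely many vertices of $x\langle s\rangle$ lie in one side. Connectedness of the graph shows that this side is independent of $s$. It is unchanged when $x$ is replaced by $xs$, so it is also independent of $x$. Say it is $U$.

Fix $s\in T$. For $x\notin U$ there are $k,l\ge0$ with $xs^k,\,xs^{-l}\in\operatorname{Fr}U$. Then $s^{k+l}$ lies in the finite set $\langle s\rangle\cap S_N(1)$. So $G\smallsetminus U$ lies in a bounded neighborhood of $\operatorname{Fr}U$, and is stable. ∎

**Example 3.7.** Proposition 3.6 applies to the groups listed in the introduction.

- A pure mapping class group is generated by finitely many Dehn twists. In complexity at least 2 the curve graph is connected, so adding finitely many twists gives a suitable $T$.
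- For an Artin group, take the standard generators together with $(st)^m$ for each edge $\{s,t\}$ with label $m\ge3$. This element is central in $\langle s,t\rangle$, and it generates $\mathbb Z^2$ with either $s$ or $t$.
- The Nielsen automorphisms $\rho_{ij}:x_i\mapsto x_ix_j$ and $\lambda_{ij}:x_i\mapsto x_jx_i$ generate index two subgroups of $\mathrm{Aut}(F_n)$ and $\mathrm{Out}(F_n)$. For $n\ge3$, the element $\rho_{ij}$ generates $\mathbb Z^2$ with each $\lambda_{ik}$, and with each $\rho_{kj}$ for $k\ne i,j$. These edges connect the graph.

## 4. Quasi-isometries induced by two-stable maps

### 4.1. From the boundary to the group

**Lemma 4.1.** *Let $f:\partial_*G\to\partial_*H$ be a 2-stable equivalence of non-empty boundaries. There is a Morse equivalence $(\varphi,\varphi')$ such that $\varphi$ is compatible with $f$.*

*Proof.* Fix distinct points $a_0,b_0\in\partial_*G$. Then $x\sim xa_0\sim xb_0$ uniformly in $x\in G$. Let $\varphi(x)$ be any vertex on a geodesic from $f(xa_0)$ to $f(xb_0)$. These geodesics are uniformly Morse, so $\varphi(x)\sim f(xa_0)$ uniformly.

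If $x\sim_Na$, then $xa_0\sim a$, and hence $\varphi(x)\sim f(xa_0)\sim f(a)$, with gauges depending only on $N$. So $\varphi$ is compatible with $f$. If $x\sim_Ny$, then $x\sim ya_0$, and hence $\varphi(x)\sim f(ya_0)\sim\varphi(y)$ in the same sense.

Define $\varphi'$ similarly from $f^{-1}$. Its compatibility with $f^{-1}$ gives $\varphi'\varphi(x)\sim xa_0\sim x$ uniformly. The other composition is symmetric. ∎

We have no control on the distance between $\varphi(x)$ and $\varphi(y)$ for adjacent $x$ and $y$. To correct this, we use the fact that a finite stable set looks like a tree.

**Lemma 4.2.** *For each $N$ there is $\delta$ with the following property. Suppose that $Z\cup\{w,w'\}\subset H$ is $N$-stable, $|Z|\le n$, $L\ge0$, and $d(w,w')\ge(n+1)(L+\delta+1)$. Then there are a partition $Z=A\sqcup A'$ and points $p,q$ with $d(p,q)\ge L$ such that:*

*(a) every geodesic from $A$ to $A'$ passes within $2\delta$ of both $p$ and $q$;*

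*(b) every geodesic with both endpoints in $A'$ is more than $L$ from $w$, and every geodesic with both endpoints in $A$ is more than $L$ from $w'$.*

*Proof.* The union of all geodesics between points of $Z\cup\{w,w'\}$ is stable, with gauge depending only on $N$. By (M2) and the usual arguments [BH, III.H.1], there is $\delta=\delta(N)$ such that triangles with vertices in $Z\cup\{w,w'\}$ are $\delta$-thin in the tripod sense, and Gromov products of these points satisfy
$$(z|z'')_u\ge\min\{(z|z')_u,(z'|z'')_u\}-\delta.$$

Put $L'=L+\delta+1$ and $t(z)=(z|w')_w$. Some interval $(s,s+L')\subset[0,d(w,w')]$ contains none of the numbers $t(z)$, $z\in Z$. Let $A=\{z\mid t(z)\le s\}$ and $A'=Z\smallsetminus A$.

For $z,z'\in A'$ we have $d(w,[z,z'])\ge(z|z')_w\ge L'-\delta>L$. For $z\in A$ we have $(z|w)_{w'}=d(w,w')-t(z)\ge L'$, and the symmetric argument completes (b).

If $z\in A$ and $z'\in A'$, then $t(z')-\delta>s\ge t(z)$, which forces $(z|z')_w\le s+\delta$. Let $s+\delta\le r\le s+L'$. Since $r\le t(z')$, the point of $[w,w']$ at distance $r$ from $w$ is within $\delta$ of the corresponding point of $[w,z']$. Since $r\ge(z|z')_w$, the latter point is within $\delta$ of $[z,z']$. So (a) holds for the points $p,q\in[w,w']$ given by $r=s+\delta$ and $r=s+L'$. ∎

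**Proposition 4.3.** *Suppose $G$ is not hyperbolic and has no essential stable cut, and let $(\varphi,\varphi')$ be a Morse equivalence from $G$ to $H$. There is a Lipschitz map $\psi:G\to H$ with $\psi(x)\sim\varphi(x)$ uniformly.*

*Proof.* Let $T$ be the set of vertices within distance one of $1\in G$. Choose gauges in the following order.

- Choose $N_0$ so that $\varphi(x)\sim_{N_0}\varphi(y)$ whenever $x$ and $y$ are adjacent.
- Choose $N_1$ so that every subset of $G$ with $N_0^\sharp$-stable image is $N_1$-stable.
- Choose $N_2$ so that $S_{N_2}(1)$ contains every $N_1$-stable subset of $G$ that has a point $u$ with $u\sim_{N_1^+}s$ for some $s\in T$.

By Lemma 3.4, there is a connected set $C\subset G\smallsetminus S_{N_2}(1)$ with stable complement.

*Step 1: a test configuration.* We find a geodesic segment $\gamma$ through $1$, with endpoints $a$ and $b$, such that $Ta\cup Tb\subset C$.

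The set $T(G\smallsetminus C)$ is stable, so it lies in some $S_{N_3}(1)$. We may assume that edges are $N_3$-Morse. Since $G$ is not stable, there is $g\notin S_{(N_3^+)^+}(1)$. Let $m$ be the first vertex of a geodesic $[1,g]$ outside $S_{N_3}(1)$. Then $1\sim_{N_3^+}m$, so $m\not\sim_{N_3}g$. Both endpoints of $\gamma=m^{-1}[1,g]$ therefore lie outside $S_{N_3}(1)$, as required.

Let $F$ be a finite subgraph of $X$ containing the edges at $1$, the segments $s\gamma$ for $s\in T$, and a path in $C$ between each pair of points of $Ta\cup Tb$. Let $n$ be the number of vertices of $F$.

*Step 2: the map.* The triangles with vertices $\varphi(xa),\varphi(x),\varphi(xb)$ are uniformly Morse, hence uniformly slim. Choose one such triangle for each $x$. Let $\psi(x)$ be a vertex of $H$ on one of its sides and within $\delta_0$ of all three sides, where $\delta_0$ is independent of $x$. Then $\psi(x)\sim\varphi(x)$ uniformly.

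*Step 3: the Lipschitz bound.* Let $x$ and $x'=xs$ be adjacent. Put $w=\psi(x)$ and $w'=\psi(x')$, and let $Z$ be the image under $\varphi$ of the vertices of $xF$. The set $Z\cup\{w,w'\}$ is $N$-stable for a gauge $N$ independent of $x$ and $s$. Let $\delta$ be given by Lemma 4.2, and set
$$L=28\delta+2N_0(3,0)+\delta_0+1.$$
We claim that $d(w,w')<(n+1)(L+\delta+1)$, which proves the proposition.

Suppose not, and apply Lemma 4.2. Color a vertex of $xF$ red if its image lies in $A$, and blue if its image lies in $A'$. Let $\Phi$ be the set of endpoints of those edges of $xF$ whose endpoints have different colors.

For each such edge, join the images of its endpoints by an $N_0$-Morse geodesic. By (a), all these geodesics pass within $2\delta$ of $p$ and of $q$. By Lemma 2.1 with $R=4\delta$, any two of them come within $N_0(3,0)$ of each other. Thus $\varphi(\Phi)$ is $N_0^\sharp$-stable, and so
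$$\Phi\text{ is $N_1$-stable.}$$
The gauge $N_1$ was chosen before $C$ and $F$, and does not depend on them.

Since $L>\delta_0$, part (b) shows that at least two of $xa,x,xb$ are red, and at least two of $x'a,x',x'b$ are blue. So one of $xa,xb$ is red and one of $x'a,x'b$ is blue. These two vertices are joined by a path in $xF$ with vertices in $xC$. Therefore $\Phi$ meets $xC$, and
$$\Phi\not\subset S_{N_2}(x).\tag{$**$}$$

On the other hand, we can find $u\in\Phi$ with $u\sim_{N_1^+}x$ or $u\sim_{N_1^+}x'$.

- If $x$ and $x'$ have different colors, take $u=x$.
- If both are blue, then $xa$ and $xb$ are red. So $\Phi$ meets both halves of $x\gamma$, at points $u$ and $v$ say. Since $u\sim_{N_1}v$, the subsegment of $x\gamma$ between them is $N_1^+$-Morse by (M1). It contains $x$, so $u\sim_{N_1^+}x$.
- If both are red, apply the same argument to $x'\gamma$.

By the choice of $N_2$, we get $\Phi\subset S_{N_2}(x)$. This contradicts $(**)$. ∎

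**Lemma 4.4.** *Suppose $G$ is not hyperbolic. If $\theta:G\to G$ is Lipschitz and $\theta(x)\sim_Nx$ for all $x$, then $\theta$ is at bounded distance from the identity.*

*Proof.* Choose $w\in G$ with $1\not\sim_{N^\sharp}w$. By Lemma 2.2, a geodesic from $\theta(x)$ to $\theta(xw)$ passes within a uniform distance of $x$. Its length is bounded because $\theta$ is Lipschitz. ∎

### 4.2. Proof of the main theorem

**Theorem 4.5.** *Suppose $G$ is not hyperbolic, has no essential stable cut, and has $\partial_*G\neq\emptyset$. Every 2-stable equivalence $f:\partial_*G\to\partial_*H$ is compatible with a quasi-isometry, unique up to bounded distance.*

*Proof.* Take $(\varphi,\varphi')$ from Lemma 4.1. By Lemma 3.3, $H$ is also non-hyperbolic and has no essential stable cut. Proposition 4.3 gives Lipschitz maps $h$ and $h'$ that are uniformly related to $\varphi$ and $\varphi'$. Then
$$h'h(x)\sim\varphi'h(x)\sim\varphi'\varphi(x)\sim x$$
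uniformly, and likewise $hh'(y)\sim y$. By Lemma 4.4, $h$ and $h'$ are quasi-inverses. So $h$ is a quasi-isometry, and it is compatible with $f$ because $\varphi$ is.

Let $h_1$ be another compatible quasi-isometry, and fix $a_0\in\partial_*G$. Then $h_1(x)\sim f(xa_0)\sim h(x)$ uniformly. Lemma 4.4 applied to $h'h_1$ shows that $h_1$ is at bounded distance from $h$. ∎

**Theorem 4.6.** *Suppose $G$ is not hyperbolic, and let $f:\partial_*G\to\partial_*H$ be compatible with a quasi-isometry $h$. If $f$ is continuous, for either the direct limit or the Cashen–Mackay topologies, then $f=\partial_*h$.*

*Proof.* Replacing $f$ by $(\partial_*h)^{-1}\circ f$ and using (M4), we may assume that $H=G$ and that $h$ is the identity. Fix $a\in\partial_*G$ and a ray $\alpha$ from $1$ to $a$. Choose $N$ so that $\alpha$ is $N$-Morse and $x\sim_Nf(xa)$ for all $x\in G$. Choose $w$ with $1\not\sim_{N^\sharp}w$, and put $x_n=\alpha(n)$.

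We claim that every sequence $b_n\in\partial_*G$ with $b_n\sim_Nx_nw$ converges to $a$. Let $\beta_n$ be a ray from $1$ to $b_n$. These rays are uniformly Morse, because $1\sim x_n\sim x_nw\sim b_n$. By Lemma 2.2 applied to the pair $x_n,\,x_nw$, the ray $\beta_n$ passes within a uniform distance $K$ of $x_n$. Its initial segment up to that point, extended to $x_n$, is a $(1,2K)$-quasi-geodesic. So it lies within Hausdorff distance $N(1,2K)$ of $\alpha([0,n])$. Every subsequential limit of the $\beta_n$ is therefore asymptotic to $\alpha$. Thus $b_n\to a$ in a stratum, and hence in both topologies.

The claim applies to $a_n=x_nwa$ and also to $f(a_n)$. So $a_n\to a$ and $f(a_n)\to a$. Since $f$ is continuous and the boundary is Hausdorff, $f(a)=a$. ∎

Theorems 4.5 and 4.6 prove part (1) of the Main Theorem, and Proposition 3.5 proves part (3). The Corollary follows from these results, Proposition 3.6 and (M4), together with the fact that boundary maps of quasi-isometries are quasi-mobius [CCM]. It remains to prove part (2).

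**Theorem 4.7.** *Suppose $G$ has an essential stable cut and $\partial_*G\ne\emptyset$. Then some 2-stable equivalence $f:\partial_*G\to\partial_*G$ is compatible with no quasi-isometry.*

*Proof.* Let $U$ be the cut. Choose $N$ so that $\operatorname{Fr}U\subset S=S_N(1)$ and some ray $\alpha$ from $1$ is $N$-Morse. We will find infinitely many disjoint translates of $U$ along $\alpha$, and then permute them.

*Step 1: disjoint translates.* Put $M=N^+$, choose $w$ with $1\not\sim_{M^\sharp}w$, and let $x_n=\alpha(n)w$. The set $x_nS$ misses $\alpha$, since otherwise $\alpha(n)\sim_Mx_n$. So $\alpha$ lies in one side of $x_nU$. Replacing $U$ by its complement if necessary, we may assume that $\alpha$ misses $x_nU$ for infinitely many $n$.

By Lemma 2.2, there is $K$ such that every geodesic from $\alpha(m)$ to a point of $S_M(x_n)$ passes within $K$ of $\alpha(n)$. So if $|m-n|>K+|w|$, then $S_M(x_n)$ misses the closed ball of radius $|w|$ about $\alpha(m)$. In that case $x_mS\cap x_nS=\emptyset$, and $x_m$ lies in the same side of $x_nU$ as $\alpha$.

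We can therefore choose a subsequence $y_1,y_2,\dots$ of the $x_n$ such that $y_iS\cap y_jS=\emptyset$ and $y_i\notin y_jU$ whenever $i\ne j$. The connected set $y_iS$ then misses $y_jU$. So $y_jU\cup y_jS$ is connected, misses $\operatorname{Fr}(y_iU)$, and contains the point $y_j\notin y_iU$. Hence the sets $y_iU$ are pairwise disjoint. Note also that $\{y_i\}$ is stable and unbounded.

*Step 2: the map.* Let $\Lambda$ be the set of $a\in\partial_*G$ such that every geodesic ray to $a$ has all but finitely many of its vertices in $U$. The sets $y_i\Lambda$ are pairwise disjoint. Choose a permutation $\sigma$ of the indices for which the ratios $d(y_1,y_{\sigma(i)})/d(y_1,y_i)$, $i\geq2$, are unbounded. Define $f$ to be $y_{\sigma(i)}y_i^{-1}$ on $y_i\Lambda$, and the identity elsewhere. It is a bijection whose inverse has the same form, so it is enough to show that any map of this form is 2-stable.

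Let $\ell$ be an $L$-Morse line from $a$ to $b$. If $a$ and $b$ lie in the same set $y_i\Lambda$, or if neither lies in any, then $f(a)\sim_Lf(b)$. Otherwise we may assume that $a\in y_i\Lambda$ and $b\notin y_i\Lambda$. Then $\ell$ has vertices in $y_iU$, and some ray to $b$ has infinitely many vertices outside $y_iU$. By Lemma 2.1, all sufficiently distant vertices of that ray lie within $L(3,0)$ of $\ell$. Hence $\ell$ passes within $L(3,0)+1$ of $\operatorname{Fr}(y_iU)$.

It follows that $a$ and $b$ are related to every $y_j$ by a gauge $L'$ depending only on $L$. By the definition of $f$, each of $f(a)$ and $f(b)$ is then $L'$-related to some $y_j$. So $f(a)\sim f(b)$ with gauge depending only on $L$.

*Step 3: no quasi-isometry is compatible with $f$.* Let $a$ be the endpoint of $\alpha$. For $u\in G$, let $Z_u$ be the set of vertices within $N(3,0)+1$ of $u\alpha$. These sets are connected and uniformly stable, and $u\in Z_u$. So the elements $u$ for which $Z_u$ meets $\operatorname{Fr}U$ form a stable set. Removing them from $U$ leaves a non-stable set $U_0$. For $u\in U_0$ we have $Z_u\subset U$, and hence $ua\in\Lambda$ by Lemma 2.1.

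Suppose a quasi-isometry $h$ is compatible with $f$. For $u\in U_0$ we have $y_iu\sim_Ny_iua$ and $f(y_iua)=y_{\sigma(i)}ua\sim_Ny_{\sigma(i)}u$. So there is a gauge $L$, independent of $u$ and $i$, with
$$h(y_iu)\sim_Ly_{\sigma(i)}u.$$
Fix $u,u'\in U_0$ with $u\not\sim_{L^\sharp}u'$. By Lemma 2.2, a geodesic from $h(y_iu)$ to $h(y_iu')$ passes within a uniform distance of $y_{\sigma(i)}u$. Its length is bounded, so $d(h(y_i),y_{\sigma(i)})$ is bounded. Since $h$ is a quasi-isometry, this contradicts the choice of $\sigma$. ∎

We do not claim that the map in Theorem 4.7 is always continuous. The following example shows that it can be, so the hypothesis on cuts cannot be omitted even for homeomorphisms.

**Example 4.8.** Let $G=\mathbb Z^2*\langle t\rangle$, and let $U$ consist of the elements whose normal form begins with a non-trivial element of $\mathbb Z^2$. The frontier of $U$ is finite and neither side is stable. We may take $y_i=t^i$ in Steps 2 and 3. In each stratum, the sets $y_i\Lambda$ are open and closed, and they accumulate only at $t^{+\infty}$. The maps $f^{\pm1}$ send each stratum into a stratum, and $\sigma^{\pm1}(i)\to\infty$. So $f$ is a homeomorphism, 2-stable in both directions, that is not induced by a quasi-isometry.

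Part (2) of the Main Theorem concerns boundary maps rather than quasi-isometry types. We leave open whether an essential stable cut always prevents the gauges from determining a one-ended group.

**Question 4.9.** If $G$ has an essential stable cut and $\partial_*G\neq\emptyset$, is there a 2-stable equivalence $\partial_*G\to\partial_*(G*\mathbb Z)$?
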